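\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\newtheorem*{rmk*}{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\TwSp}{\mathrm{TwSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\MU}{\mathrm{MU}}
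\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\title{Twisted Spectra with Finite Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A twist of parametrized spectra is a Brauer class on a Betti stack over the sphere spectrum. We solve Grothendieck's realizability problem for these classes on all compact homogeneous spaces: a twist comes from an Azumaya algebra if and only if its Maslov class and a complex $e$-invariant vanish. We also determine, at every prime, which twists admit a nonzero twisted spectrum with finite fibers. The main tool is a periodicity theorem for arbitrary bounded below $\bE_2$-rings, which realizes every finitely generated invariant ideal in complex bordism, up to radical, by a compact module. The same method gives a counterpart to the nilpotence theorem: in a bounded below commutative ring spectrum, every primitive complex bordism class has a spherical power.
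\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background and Aim}

Douglas introduced twisted spectra to describe Floer homotopy types in the presence of a nontrivial polarization \cite{Dou05}. Hedenlund and Moulinos developed their $\infty$-categorical theory \cite{HM}, and Hedenlund and Oldervoll have since connected it with structured flow categories \cite{HO26}. A \emph{twist} on a space $B$ is a map $\tau : B \to B\Pic(\bS)$. It classifies a bundle of $\infty$-categories with fiber $\Sp$, whose sections are the \emph{$\tau$-twisted spectra}.

In the last section of \cite{HM}, twists are identified with Brauer classes on the Betti stack of $B$. This leads to Grothendieck's question.

\begin{question}
Which twists are represented by Azumaya algebras?
\end{question}

It is observed there that, for connected $B$, twisted spectra are modules over the Thom spectrum of $\Omega\tau$. This does not decide the question, because Azumaya algebras are finite and the Thom spectrum usually is not. In fact, a twist is represented by an Azumaya algebra exactly when it admits a twisted spectrum whose fibers are finite and rationally nonzero (Lemma~\ref{lem:azumaya}). We call such twists \emph{Azumaya}. There is an even more basic version of the problem.

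\begin{question}
Which twists admit any nonzero twisted spectrum with finite fibers?
\end{question}

Neighboring results suggest that there should be few obstructions. Serre showed that every torsion class in $H^3(B;\bZ)$ on a finite complex comes from a bundle of matrix algebras \cite{Gro68}. To\"en \cite{Toe12} and Antieau--Gepner \cite{AG14} represent all Brauer classes on quasi-compact quasi-separated derived and spectral schemes by derived Azumaya algebras. Mao and Tropp have an analogue for compact derived manifolds \cite{MT26}.

Over the sphere spectrum the answer is different. There are obstructions on simply connected spaces, even though all twists on simply connected finite complexes are torsion. We identify these obstructions and prove that they are the only ones on compact homogeneous spaces. This class contains the Picard tori of Seiberg--Witten theory, as well as the spaces $U(n)$ and $U(n)/O(n)$ through which polarizations are classified.

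\subsection*{Main Results}

Let $B$ be pointed and connected, and let $\tau$ be a twist. Its \emph{Maslov class} $\mu(\tau) \in H^1(B;\bZ)$ is the induced map $\pi_1 B \to \pi_1 B\Pic(\bS) = \bZ$. Let $\tilde\tau$ be the pullback of $\tau$ to the universal cover, and put
\[
R_\tau = \Th(\Omega\tilde\tau) \,.
\]
This is a connective $\bE_1$-ring, and $\pi_0 R_\tau$ is $\bZ$ or $\bZ/2$ according as $\tau$ is trivial on $\pi_2 B$ or not. If $\Bbbk$ is a prime field with $\pi_0 R_\tau \otimes \Bbbk \neq 0$, truncation gives a multiplicative Thom class $U_\Bbbk : R_\tau \to H\Bbbk$. We write
\[
\varepsilon_\Bbbk : \MU_* R_\tau \longrightarrow \MU_* H\Bbbk
\]
for the induced map, and consider the following conditions.
\begin{itemize}
\item[(E)] The class $U_\bQ$ exists, and $\varepsilon_\bQ$ takes values in $\MU_* \subset \MU_* \otimes \bQ$.
\item[(W$_p$)] The class $U_{\bF_p}$ exists, and every Steenrod operation of positive degree annihilates it.
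\end{itemize}
Condition (E) is the vanishing of the complex $e$-invariant of the spherical fibration $\Omega\tilde\tau$. Condition (W$_p$) is the vanishing of its Stiefel--Whitney classes, or of their odd-primary analogues. Both conditions are preserved by pullback of twists.

\begin{mainthm}\label{thm:A}
Let $B = K/H$, where $K$ is a compact connected Lie group and $H$ is a closed subgroup, and let $\tau$ be a twist on $B$.
\begin{enumerate}
\item The twist $\tau$ is Azumaya if and only if $\mu(\tau) = 0$ and \emph{(E)} holds.
\item There is a nonzero $\tau$-twisted spectrum with finite $p$-local fibers if and only if $\mu(\tau) = 0$ and \emph{(W$_p$)} holds.
\end{enumerate}
In both statements, the conditions are necessary on every connected space $B$.
\end{mainthm}

Write $\Br'(B) = [B,B\Pic(\bS)]$, and let $\Br(B)$ be the subgroup of Azumaya twists. For $m \geq 3$ we have $\Br'(S^m) = \pi_{m-2}\bS$.

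\begin{cor*}
For $m \geq 3$, the group $\Br(S^m)$ is the kernel of the complex $e$-invariant on $\pi_{m-2}\bS$. A twist on $S^m$ admits a nonzero twisted spectrum with finite $p$-local fibers if and only if its mod $p$ Hopf invariant is zero.
\end{cor*}

Thus $\Br'/\Br$ is $\bZ/2$, $\bZ/12$ and $\bZ/240$ on $S^3$, $S^5$ and $S^9$, while every twist on $S^{2n}$ is Azumaya for $n \geq 2$.

Necessity in Theorem~\ref{thm:A} is elementary. For sufficiency, we must construct finite modules over a Thom spectrum, and we do so by killing self-maps of free modules. These are not the $v_n$-self-maps of chromatic homotopy theory, so we need a more general periodicity theorem.

\begin{mainthm}\label{thm:B}
Let $C$ be a bounded below $p$-local $\bE_2$-ring, and let $\fa \subset \MU_* C$ be a finitely generated invariant ideal. There are a compact $C$-module $M$ and elements $y_1,\dots,y_l \in \fa$ of even degree such that $\sqrt{(y_1,\dots,y_l)} = \sqrt{\fa}$ and $\MU \otimes M$ is a finite, nonempty sum of shifts of the Koszul complex
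\[
\Kos(y_1,\dots,y_l) = (\MU \otimes C)/y_1 \otimes_{\MU \otimes C} \cdots \otimes_{\MU \otimes C} (\MU \otimes C)/y_l \,.
\]
\end{mainthm}

For $C = \bS_{(p)}$, this recovers Mitchell's theorem that finite spectra of every type exist \cite{Mit85}. We apply it to the center of the $\infty$-category of twisted spectra.

The nilpotence theorem \cite{DHS88} says that the kernel of the $\MU$-Hurewicz map of a ring spectrum consists of nilpotent elements. Our method controls the image.

\begin{mainthm}\label{thm:C}
Let $C$ be a bounded below homotopy commutative ring spectrum. Every homogeneous primitive element of $\MU_* C$ has a power in the image of $\pi_* C$. Consequently, the Hurewicz map
\[
\pi_* C \longrightarrow \mathrm{Hom}_{\MU_*\MU}(\MU_*, \MU_* C)
\]
is an isomorphism up to nilpotents and powers.
\end{mainthm}

\begin{rmk*}
Statements like Theorem~\ref{thm:C} are known when the descent spectral sequence has a horizontal vanishing line at a finite page; see Mathew's account \cite{Mat18}. That hypothesis fails for the sphere, and we do not know of earlier versions of Theorems~\ref{thm:B} and~\ref{thm:C} for general rings.

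Our strategy comes from the periodicity theorem of Hopkins and Smith \cite{HS98}: powers survive the short differentials, and a vanishing line excludes the long ones. We also use J.~Smith's idea of splitting tensor powers by idempotents of the symmetric group \cite[Appendix C]{Rav92}. The new ingredient is a quantitative one. Relative to Ravenel's spectrum $X(m)$, higher Steinberg modules give complexes with vanishing slope $O(p^{-r})$ and width $O(p^r)$. These rates cancel, so the number of differentials to be considered is independent of the stem.
\end{rmk*}

We do not obtain a classification on all finite complexes. Example~\ref{ex:moore} shows that (E) alone is not sufficient in that generality.

\subsection*{Terminology and Notation}
\begin{itemize}
\item We write $\otimes$ for the smash product and $DF$ for the dual of a finite spectrum $F$. A \emph{finite $p$-local spectrum} is a compact $\bS_{(p)}$-module.
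\item A \emph{ring spectrum} is unital and associative up to homotopy, and \emph{commutative} means homotopy commutative. More structure is always named explicitly.
\item Elements and ideals of graded rings are homogeneous.
\item A spectrum is \emph{$b$-connective} if its homotopy groups vanish below degree $b$.
\end{itemize}

\section{Preliminaries}

We recall what we need about twisted spectra and complex bordism, and record a standard lemma on powers in spectral sequences.

\subsection{Twisted spectra and Azumaya algebras}

Let $\TwSp(B,\tau)$ be the $\infty$-category of $\tau$-twisted spectra. We use the following facts from \cite{HM}.
\begin{itemize}
\item It is both the limit and the colimit of $\tau : B \to \mathrm{Pr}^L_{\mathrm{St}}$.
\item Fiberwise tensor product adds twists.
\item Pullback along $f$ has a left adjoint $f_!$, which satisfies base change.
\item For pointed connected $B$, taking the fiber gives an equivalence $\TwSp(B,\tau) \simeq \Mod_{\Th(\Omega\tau)}$.
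\end{itemize}
The last statement goes back to \cite{Dou05} and \cite{CCRY23}. In particular, the fiber of a $\tau$-twisted spectrum is always an $R_\tau$-module.

An Azumaya algebra on the Betti stack of $B$ is a map from $B$ to the space $\mathrm{Az}(\bS)$ of Azumaya $\bS$-algebras. Its Brauer class is the composite with $\mathrm{Az}(\bS) \to \Br(\bS) \simeq B\Pic(\bS)$.

\begin{lemma}\label{lem:azumaya}
A twist $\tau$ is the Brauer class of an Azumaya algebra if and only if there is a $\tau$-twisted spectrum whose fibers are finite and rationally nonzero.
\end{lemma}

\begin{proof}
By Morita theory, the fiber of $\mathrm{Az}(\bS) \to \Br(\bS)$ over a category is the space of its compact generators. A lift of $\tau$ is therefore a section of $\tau$ consisting of compact generators. By the thick subcategory theorem \cite[Theorem 7]{HS98}, a finite spectrum generates $\Sp$ exactly when it is rationally nonzero.
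\end{proof}

\subsection{Complex bordism}

For a commutative ring spectrum $C$, there are two coface maps
\[
\eta_L, \eta_R : \MU_* C \longrightarrow \pi_*(C \otimes \MU \otimes \MU) \,.
\]
Using $\eta_L$, we identify the target with $\MU_* C[b_1,b_2,\dots]$ and write $\eta_R(z) = \sum_\alpha s_\alpha(z) b^\alpha$. Here $s_0$ is the identity, and the other $s_\alpha$ lower degrees. An element $z$ is \emph{primitive} if $\eta_L z = \eta_R z$. An ideal is \emph{invariant} if it is stable under all $s_\alpha$. For instance, the kernel of the homomorphism induced by a map of ring spectra is invariant. The rational primitives are precisely $\pi_* C \otimes \bQ$.

\begin{lemma}\label{lem:sequence}
Let $C$ be bounded below and let $\fb \subset \MU_* C$ be invariant. Every finite subset of $\fb$ is contained in a sequence $z_1,\dots,z_l \in \fb$ such that
\[
s_\alpha(z_j) \in (z_1,\dots,z_{j-1}) \quad \text{for all } j \text{ and all } \alpha \neq 0 \,.
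\]
In particular, each ideal $(z_1,\dots,z_j)$ is invariant.
\end{lemma}

\begin{proof}
Close the subset under the operations $s_\alpha$. The result is finite, since only finitely many $s_\alpha$ are nonzero on a given element and $\MU_* C$ is bounded below. Now order it by degree.
\end{proof}

Let $X(m)$ be the Thom spectrum of $\Omega SU(m) \to BU$. These are $\bE_2$-rings with colimit $\MU$. The Atiyah--Hirzebruch spectral sequence for $X(m)_* X(m)$ collapses \cite[\S 1]{DHS88}.

We also use Ravenel's splitting \cite[Theorem 6.5.1]{Rav86}. If $p^k \leq m < p^{k+1}$, then $X(m)_{(p)}$ is a sum of suspensions of a commutative ring spectrum $T(k)$. The ring
\[
H_*(T(k);\bF_p) = \bF_p[t_1,\dots,t_k] \,, \qquad |t_i| = 2p^i - 2 \,,
\]
embeds in the dual Steenrod algebra.

\subsection{Powers in Adams spectral sequences}

Let $\Lambda$ be an $\bE_1$-ring and $A$ a ring spectrum. The $\Lambda$-based Adams spectral sequence of $A$ is multiplicative. Its $E_2$-page is the cohomology of $\pi_*(A \otimes \Lambda^{\otimes \bullet+1})$ with the cup product. The following argument is familiar from \cite{HS98}.

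\begin{lemma}\label{lem:powers}
Suppose that $A$ is $p$-local and $\Lambda \otimes \bQ \neq 0$. Let $y \in E_2^0$ have even degree, and suppose that its image in every ring $\pi_*(A \otimes \Lambda^{\otimes s+1})$ is central. For each $c$, some power of $y$ is a cycle for $d_2,\dots,d_c$.
\end{lemma}

\begin{proof}
The class $y$ is central in $E_2$, so its powers are central on every page to which they survive. The unit of $\Lambda$ splits rationally. Thus $E_2^s$ is $p$-power torsion for $s > 0$. If $y^N$ survives to $E_r$, then
\[
d_r(y^{Np^i}) = p^i\, y^{N(p^i-1)}\, d_r(y^N) = 0
\]
for large $i$. Repeat this for $r = 2,\dots,c$.
\end{proof}

\section{Obstructions to Finiteness}

In this section $B$ is any pointed connected space, and $R = R_\tau$. We prove the necessity statements of Theorem~\ref{thm:A}.

The Maslov class is immediate. Monodromy along a loop $\gamma$ identifies a fiber $X$ with $\Sigma^{\mu(\tau)(\gamma)} X$. If $X$ is a nonzero finite or finite $p$-local spectrum, this forces $\mu(\tau) = 0$.

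\subsection{The $e$-invariant}

\begin{proposition}\label{prop:necE}
If $R$ has a module $X$ which is finite and rationally nonzero as a spectrum, then \emph{(E)} holds.
\end{proposition}

\begin{proof}
Since $X \otimes \bQ \neq 0$, we have $\pi_0 R = \bZ$. Let $r \in \MU_* R$. It acts $\MU_*$-linearly on $\MU_* X$, which is finitely generated because $\MU_*$ is coherent. Hence $q(r)$ acts as zero for some monic polynomial $q$ over $\MU_*$.

Rationally, $r - \varepsilon_\bQ(r)$ lies in $\MU_* \otimes \pi_{>0} R \otimes \bQ$. It therefore acts nilpotently on $\MU_* \otimes \pi_* X \otimes \bQ$, as $\pi_* X \otimes \bQ$ is bounded. It follows that the scalar $q(\varepsilon_\bQ(r))$ acts nilpotently on a nonzero free module over the domain $\MU_* \otimes \bQ$, and so is zero. The polynomial ring $\MU_*$ is integrally closed. Thus $\varepsilon_\bQ(r) \in \MU_*$.
\end{proof}

\subsection{Steenrod operations}

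\begin{proposition}\label{prop:necW}
If $R$ has a module $X$ which is a nonzero finite $p$-local spectrum, then \emph{(W$_p$)} holds.
\end{proposition}

\begin{proof}
We use mod $p$ homology, and write $\mathcal{A}_*$ for the dual Steenrod algebra. The action gives a map of comodule algebras from $H_* R$ to the nonzero finite-dimensional algebra $H_* \End(X)$. So $H_0 R = \bF_p$ and $U = U_{\bF_p}$ exists. The kernel of this map is a subcomodule of finite codimension, concentrated in positive degrees.

The map $U_* : H_* R \to \mathcal{A}_*$ is the coaction followed by projection onto $H_0 R$, so it annihilates that kernel. Its image $D$ is therefore a finite-dimensional subcomodule algebra of $\mathcal{A}_*$.

Suppose that $D \neq \bF_p$. An element of least positive degree in $D$ is a primitive of the Hopf algebra $\mathcal{A}_*$. Up to a scalar, it is thus $\xi_1^{p^j}$ for some $j$, or $\tau_0$ if $p$ is odd. The former is not nilpotent. The latter is excluded because, for odd $p$, the class $U$ is integral. Hence $D = \bF_p$, which is (W$_p$).
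\end{proof}

The two conditions can be put in a common form.

\begin{lemma}\label{lem:common}
Suppose that $\Bbbk = \bQ$ and \emph{(E)} holds, or that $\Bbbk = \bF_p$ and \emph{(W$_p$)} holds. Then $\varepsilon_\Bbbk$ takes values in the image of $\MU_* \to \MU_* H\Bbbk$.
\end{lemma}

\begin{proof}
For $\Bbbk = \bQ$ this is the definition. For $\Bbbk = \bF_p$, the map $\varepsilon_\Bbbk$ is the composite
\[
\pi_*(\MU \otimes R) \longrightarrow H_* \MU \otimes H_* R \xrightarrow{1 \otimes U} H_* \MU \,.
\]
By (W$_p$), the second map is a map of $\mathcal{A}_*$-comodules. The composite therefore lands in the comodule primitives. These form the Hurewicz image of $\MU_*$, because $\MU_{(p)}$ is a sum of suspensions of $\mathrm{BP}$, whose homology has primitives only in degree zero.
\end{proof}

\section{Steinberg Complexes}

Fix a prime $p$ and an integer $m \geq p$. The aim of this section is the following vanishing line. It matters that the constant $c$ does not depend on $r$.

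\setcounter{subsection}{0}
\subsection{The vanishing line}

\begin{proposition}\label{prop:vanishing}
There is an integer $c \geq 1$ with the following property. For every $r \geq 1$, there is a nonzero finite $p$-local spectrum $F_r$, with only even cells and all cells in dimensions $[0,cp^r]$, such that the $X(m)$-based Adams spectral sequence satisfies
\[
E_2^{s,t}(Y \otimes F_r) = 0 \quad \text{for } t < 2p^r s + b
\]
whenever $Y$ is $b$-connective.
\end{proposition}

We will use it in the following form.

\begin{corollary}\label{cor:horizontal}
Let $A$ be bounded below and let $n \in \bZ$. If $r$ is sufficiently large, then
\[
E_2^{s,s+n}(A \otimes \End(F_r)) = 0 \quad \text{for all } s > c \,.
\]
\end{corollary}

\begin{proof}
If $A$ is $b$-connective, then $A \otimes DF_r$ is $(b - cp^r)$-connective. The group therefore vanishes when $s(2p^r - 1) > n - b + cp^r$. This holds for every $s \geq c+1$ once $p^r > n - b$.
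\end{proof}

\subsection{The construction}

Let $T = T(k)$ be the summand of $X(m)_{(p)}$. The spectra $T$ and $X(m)_{(p)}$ have the same relatively injective objects, so their Adams spectral sequences agree from $E_2$ on. We work with $T$.

The Atiyah--Hirzebruch spectral sequence for $T_* T$ is a retract of that for $X(m)_* X(m)_{(p)}$, so it collapses. Hence $\Gamma = T_* T$ is free over $T_*$, and the $E_2$-page is $\Ext$ over the Hopf algebroid $(T_*,\Gamma)$.

Put $\fm = (p, T_{>0})$. Since $H_*(T;\bF_p)$ embeds in the dual Steenrod algebra, the mod $p$ Hurewicz map of $T$ vanishes on $\fm$. Thus $\fm$ is an invariant ideal, and
\[
P = \Gamma/\fm\Gamma = H_*(T;\bF_p) = \bF_p[t_1,\dots,t_k]
\]
is a connected graded Hopf algebra. Let $\bU = \Spec P$ be the corresponding smooth unipotent group, and let $\bU_r$ be its $r$th Frobenius kernel. Then
\begin{equation}\label{eq:frob}
\bU/\bU_r = \Spec \bF_p[t_1^{p^r},\dots,t_k^{p^r}] \,.
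\end{equation}

Let $W$ be the $(2p^k-2)$-skeleton of a minimal cell structure on $T$. It has even cells, and $T_* W$ is free. The comodule $V = T_* W/\fm = H_*(W;\bF_p)$ is a subcomodule of $P$ containing $t_1,\dots,t_k$. Its matrix coefficients thus generate $P$, and we obtain a closed embedding $\bU \subset \SL(V)$. Put $d = \dim V \geq 2$.

We need three facts from modular representation theory. Consider the partition
\[
\lambda = (p^r - 1)\cdot(d-1,d-2,\dots,1,0) \,, \qquad |\lambda| = (p^r-1)\,d(d-1)/2 \,.
\]
\begin{enumerate}
\item The induced $\GL(V)$-module $\St_r$ of highest weight $\lambda$ is simple, hence is the indecomposable tilting module of that highest weight. It is injective over the $r$th Frobenius kernel of $\SL(V)$ \cite[II.3.18, II.10.2]{Jan03}.
\item An indecomposable tilting module whose highest weight is a $p$-regular partition $\nu$ is a summand of $V^{\otimes|\nu|}$ \cite[Proposition 4.2]{Erd94}. Here \emph{$p$-regular} means that no nonzero part occurs $p$ times. This applies to $\lambda$, whose parts are distinct.
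\item The map $\bF_p[\Sigma_n] \to \End_{\GL(V)}(V^{\otimes n})$ is surjective for all $n$ \cite{DP76}.
\end{enumerate}
These statements descend from $\overline{\bF}_p$ to $\bF_p$, since all modules involved are defined over $\bF_p$.

\begin{construction}
Put $n = |\lambda|$. By (2) and (3), and lifting of idempotents along surjections of finite-dimensional algebras, there is an idempotent $\bar e \in \bF_p[\Sigma_n]$ with $\bar e V^{\otimes n} \cong \St_r$.

It lifts to an idempotent $e \in \bZ_{(p)}[\Sigma_n]$. Indeed, first lift it to $\bZ_p[\Sigma_n]$. As $\bQ[\Sigma_n]$ is a product of matrix algebras over $\bQ$, the lift is $\bQ_p[\Sigma_n]^\times$-conjugate to a rational idempotent. Now approximate the conjugating element by a rational one.

Define $F_r = eW^{\otimes n}$, and put $c = d(d-1)(p^k-1)$.
\end{construction}

The spectrum $F_r$ is nonzero and has even cells in dimensions at most $n(2p^k-2) \leq cp^r$. The module $T_* F_r$ is projective over $T_*$, and $T_* F_r/\fm \cong \St_r$ as a representation of $\bU$. Restriction to a closed subgroup of a finite group scheme preserves injectives. So by (1), this representation is injective over $\bU_r$.

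\begin{proof}[Proof of Proposition~\ref{prop:vanishing}]
First let $N$ be a $P$-comodule concentrated in degrees $\geq b$. Then $N \otimes \St_r$ is injective over $\bU_r$, and the Hochschild--Serre spectral sequence gives
\[
H^s(\bU; N \otimes \St_r) \cong H^s\big(\bU/\bU_r; (N \otimes \St_r)^{\bU_r}\big) \,.
\]
The coefficients on the right lie in degrees $\geq b$. By \eqref{eq:frob}, the augmentation ideal of the coordinate ring of $\bU/\bU_r$ lies in degrees $\geq 2p^r$. The reduced cobar complex shows that these groups vanish in internal degrees $t < 2p^r s + b$.

Since the $E_2$-page commutes with filtered colimits, we may assume that $Y$ is finite. Filter the cobar complex of
\[
T_*(Y \otimes F_r) = T_* Y \otimes_{T_*} T_* F_r
\]
by powers of $\fm$. The graded pieces are the cobar complexes over $P$ of $N_j \otimes \St_r$, where $N_j = \fm^j T_* Y/\fm^{j+1} T_* Y$ lies in degrees $\geq b$. Their cohomology vanishes in the stated range.

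In each bidegree the cobar complex is finitely generated over $\bZ_{(p)}$, and its filtration is equivalent to the $p$-adic one. Passing to the limit, we find that $E_2^{s,t} \otimes \bZ_p = 0$ in this range. Hence $E_2^{s,t} = 0$.
\end{proof}

\section{Periodicity for Ring Spectra}

We now prove Theorems~\ref{thm:B} and~\ref{thm:C}. Neither the previous section nor the proof of Theorem~\ref{thm:B} uses the nilpotence theorem.

\subsection{Lifting central primitives}

Call a map of ring spectra $C \to A$ \emph{central} if $C$ is commutative and the left and right multiplications $C \otimes A \to A$ are homotopic. In this case $\pi_*(C \otimes D)$ maps to the center of $\pi_*(A \otimes D)$ for every commutative $D$. Our examples are $A = C$, and $A = \End_C(M)$ for a module $M$ over an $\bE_2$-ring $C$.

\begin{proposition}\label{prop:lift}
Let $C \to A$ be a central map of $p$-local ring spectra, with $A$ bounded below. Let $y \in \MU_* C$ have even degree and primitive image in $\MU_* A$. There are an integer $N \geq 1$, a nonzero finite $p$-local spectrum $F$ with even cells, and a class
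\[
f \in \pi_*(A \otimes \End(F))
\]
whose $\MU$-Hurewicz image is $y^N \otimes 1$.
\end{proposition}

\begin{proof}
Since $\MU$ is the colimit of the $X(m)$, we can choose $m \geq p$ and a lift $y' \in X(m)_* C$ of $y$ whose two images in $\pi_*(A \otimes X(m) \otimes X(m))$ agree. Then $y'$ defines a class in $E_2^0$ of the $X(m)$-based spectral sequence of $A$. It satisfies the centrality hypothesis of Lemma~\ref{lem:powers}.

Let $c$ be the constant of Proposition~\ref{prop:vanishing} for this $m$. Choose $N$ so that $(y')^N$ is a cycle for $d_2,\dots,d_c$. Only now choose $r$, so large that Corollary~\ref{cor:horizontal} applies in the stem $N|y| - 1$, and put $F = F_r$.

In the spectral sequence of $A \otimes \End(F)$, the class $(y')^N \otimes 1$ is a cycle for $d_2,\dots,d_c$ by naturality. All longer differentials on it land in zero groups. The spectral sequence converges, because $A \otimes \End(F)$ is bounded below and the fiber of $\bS \to X(m)$ is $1$-connective. Thus the class lifts to $\pi_*(A \otimes \End(F))$.
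\end{proof}

Generators of an invariant ideal are primitive only modulo earlier generators. The next lemma corrects for this.

\begin{lemma}\label{lem:correct}
Let $C \to A$ be a central map of $p$-local ring spectra. Let $\fn \subset \MU_* C$ be an invariant ideal such that $\fn^h$ maps to zero in $\MU_* A$ for some $h$. Suppose that $z \in \MU_* C$ has even degree and $s_\alpha(z) \in \fn$ for all $\alpha \neq 0$. Then there is an element $y \in \MU_* C$, congruent modulo $\fn$ to a positive power of $z$, whose image in $\MU_* A$ is primitive.
\end{lemma}

\begin{proof}
Rationally we have
\[
\pi_*(C \otimes \MU \otimes \MU) \otimes \bQ = \pi_* C \otimes \MU_* \otimes \MU_* \otimes \bQ \,.
\]
Let $\rho$ be the retraction of $\eta_L$ which kills the positive degree part of the other copy of $\MU_*$. Then $w = \rho\eta_R(z)$ lies in $\pi_* C \otimes \bQ$, and $w - z \in \fn \otimes \bQ$. Write $w = z + p^{-a} v$ with $v \in \fn$.

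Choose a power $N \geq h$ of $p$ such that $p^{aj}$ divides $\binom{N}{j}$ for $0 < j < h$, and put
\[
y_0 = \sum_{j=0}^{h-1} p^{-aj}\binom{N}{j} z^{N-j} v^j \in \MU_* C \,.
\]
Then $y_0 \equiv z^N$ modulo $\fn$. In $\MU_* A \otimes \bQ$ we have $y_0 = w^N$, which is primitive. Consequently, the central element
\[
\delta = \eta_R(y_0) - \eta_L(y_0) \in \pi_*(A \otimes \MU \otimes \MU)
\]
is $p$-power torsion. It is also nilpotent, since it lies in the ideal generated by $\eta_L(\fn)$. The binomial theorem gives $(\eta_L y_0 + \delta)^{p^i} = (\eta_L y_0)^{p^i}$ for large $i$. Take $y = y_0^{p^i}$.
\end{proof}

\subsection{Realizing invariant ideals}

Elements of $\MU_* C$ act as natural endomorphisms of the identity on modules over the $\bE_2$-ring $\MU \otimes C$. The modules on which a given element acts nilpotently form a thick subcategory, and the square of an element acts as zero on any of its own cofibers.

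\begin{proof}[Proof of Theorem~\ref{thm:B}]
Use Lemma~\ref{lem:sequence} to choose generators $z_1,\dots,z_l$ of $\fa$, and put $\fa_j = (z_1,\dots,z_j)$. We construct $y_j \in \fa_j$ and compact modules $M_j$ such that $\sqrt{(y_1,\dots,y_j)} = \sqrt{\fa_j}$ and $\MU \otimes M_j$ is a finite, nonempty sum of shifts of $\Kos(y_1,\dots,y_j)$. Start with $M_0 = C$.

Given $M_{j-1}$, let $A = \End_C(M_{j-1})$. By compactness, $A$ is bounded below and
\[
\MU \otimes A \simeq \End_{\MU \otimes C}(\MU \otimes M_{j-1}) \,.
\]
The elements $y_1,\dots,y_{j-1}$ act nilpotently on the Koszul complex. Hence so do $z_1,\dots,z_{j-1}$, and some power of $\fa_{j-1}$ vanishes in $\MU_* A$.

Apply Lemma~\ref{lem:correct} with $\fn = \fa_{j-1}$ and $z = z_j^2$, and then apply Proposition~\ref{prop:lift}. We obtain an element $y_j$, congruent modulo $\fa_{j-1}$ to a power of $z_j$, together with an even finite $p$-local spectrum $F \neq 0$ and a $C$-linear map
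\[
f : \Sigma^{|y_j|} M_{j-1} \otimes F \longrightarrow M_{j-1} \otimes F
\]
such that $\MU \otimes f$ is multiplication by $y_j$. Let $M_j$ be its cofiber. Since $\MU \otimes F$ is a nonzero finite free $\MU_{(p)}$-module, $M_j$ has the required properties. Finally, put $M = M_l$.
\end{proof}

\subsection{The image of the Hurewicz map}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $z$ be primitive. After squaring, we may assume that it has even degree.

Suppose first that $C$ is $p$-local. Proposition~\ref{prop:lift} gives a ring $\Lambda = \End(F)$ and a class $f \in \pi_*(C \otimes \Lambda)$ with Hurewicz image $z^N \otimes 1$. It remains to descend a power of $f$ to $C$.

The two images $f_0, f_1$ of $f$ in $\pi_*(C \otimes \Lambda \otimes \Lambda)$ commute and have the same $\MU$-Hurewicz image. Their difference is nilpotent by \cite[Theorem 1]{DHS88}. It is torsion, since the Hurewicz map is rationally injective. So $f_0^{p^i} = f_1^{p^i}$ for large $i$. The same argument applies in $\pi_*(C \otimes \Lambda \otimes \Lambda^{\mathrm{op}})$. Replace $f$ by a power for which both equalities hold.

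The first equality says that $f$ is a class in $E_2^0$ of the $\Lambda$-based spectral sequence of $C$. The second says that left and right multiplication by $f$ are homotopic self-maps of $C \otimes \Lambda$. Thus $f$ is central in every $\pi_*(C \otimes \Lambda^{\otimes s+1})$, and Lemma~\ref{lem:powers} applies.

Let $I$ be the fiber of $\bS_{(p)} \to \Lambda$. Since $\Lambda$ is rationally nonzero, it generates $\bS_{(p)}$ as a thick subcategory \cite[Theorem 7]{HS98}. Hence $I^{\otimes n} \to \bS_{(p)}$ is null for some $n$. Some power $f^{N'}$ is a cycle for $d_2,\dots,d_n$, and therefore lifts to $\pi_* C$. Its lift has Hurewicz image $z^{NN'}$, because $\MU_* C \to \MU_*(C \otimes \Lambda)$ is injective.

For general $C$, some nonzero multiple $az$ is in the Hurewicz image, by the description of the rational primitives. Thus $z$ lies in the image after localizing at any prime not dividing $a$. At each of the finitely many other primes, some power of $z$ does. A common power then lies in the image at every prime, and hence integrally.
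\end{proof}

\section{Constructing Finite Twisted Spectra}

We prove sufficiency in Theorem~\ref{thm:A}, first for simply connected groups at one prime, then integrally, and finally for homogeneous spaces. Throughout, $G$ denotes a simply connected compact Lie group. It is $2$-connected, so every twist on $G$ becomes trivial over $H\bZ$.

\subsection{The center of a twist}

Fix a twist $\tau$ on $G$ and a prime $p$. In this subsection everything is $p$-localized, and $R = (R_\tau)_{(p)}$.

By Bott \cite{Bot58}, the commutative ring $H_*(\Omega G;\bZ)$ is torsion-free, even and finitely generated. The Thom isomorphism identifies its $p$-localization with $H_*(R;\bZ)$. Thus $R$ has even cells, $\MU_* R$ is free over $(\MU_*)_{(p)}$, and $\MU_* R \to H_*(R;\bZ)$ is surjective. The ring $\MU_* R$ is commutative, since it embeds in $\MU_* \otimes H_*(\Omega G;\bQ)$.

In general $R$ is only an $\bE_1$-ring. We therefore pass to its center $C$, the $\bE_2$-ring of endomorphisms of the identity functor of $\Mod_R$. Evaluation on the free module gives a central map $C \to R$.

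\begin{lemma}\label{lem:center}
The ring $C$ is bounded below, and every element of $\MU_* R$ has a power in the image of $\MU_* C$.
\end{lemma}

\begin{proof}
The $\infty$-category $\Mod_R$ is the colimit over $g \in G$ of the fibers of the twist, with structure maps $g_!$. Hence
\[
C \simeq \lim_{g \in G} \End(g_!) \,.
\]
The terms form a local system of $\bE_1$-rings with fiber $R$, and $C \to R$ is evaluation at the base point. As $G$ is a finite complex, $C$ is bounded below, and there is a multiplicative spectral sequence
\[
E_2^{s,t} = H^s(G;\MU_t R) \Longrightarrow \MU_{t-s} C
\]
with finitely many columns. The column $E_2^{0,*} = \MU_* R$ is even and central.

Rationally the twist is trivial, so the local system becomes $g \mapsto H\bQ \otimes (\Omega_g G)_+$. Translation in $G$ trivializes this system. Thus $\MU_* C \to \MU_* R$ is rationally surjective, and all differentials on column zero have $p$-power torsion values. The Leibniz argument of Lemma~\ref{lem:powers} shows that every element of this column has a power which survives all of the finitely many differentials.
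\end{proof}

\begin{proposition}\label{prop:local}
Suppose that $\Bbbk = \bQ$ and \emph{(E)} holds, or that $\Bbbk = \bF_p$ and \emph{(W$_p$)} holds. There is an $R$-module $X$ which is a finite $p$-local spectrum and has $H_*(X;\Bbbk) \neq 0$.
\end{proposition}

\begin{proof}
Choose positive degree elements $r_1,\dots,r_n \in \MU_* R$ whose images generate the ring $H_*(R;\bZ)$. By Lemma~\ref{lem:common}, we may subtract elements of $(\MU_*)_{(p)}$ to arrange that $\varepsilon_\Bbbk(r_i) = 0$. This does not change their images in homology.

By Lemma~\ref{lem:center}, suitable powers of the $r_i$ lift to $\MU_* C$. The lifts lie in the invariant ideal
\[
\fb = \ker(\MU_* C \longrightarrow \MU_* H\Bbbk) \,.
\]
Lemma~\ref{lem:sequence} places them in a finitely generated invariant ideal $\fa \subset \fb$. Let $M$ and $y_1,\dots,y_l$ be given by Theorem~\ref{thm:B} for $\fa$, and put
\[
X = M \otimes_C R \,.
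\]
This is a compact $R$-module, so it is a $p$-local spectrum of finite type.

Base change along $\MU \to H\bF_p$ shows that $H\bF_p \otimes X$ is a finite sum of shifts of the iterated cofiber of $y_1,\dots,y_l$ on $H\bF_p \otimes R$. Hence $H_*(X;\bF_p)$ is finitely generated over the Noetherian ring $H_*(R;\bF_p)$, and each $y_j$ acts nilpotently on it. Each $r_i$ has a power in the ideal generated by the $y_j$, and so also acts nilpotently. The $r_i$ generate the algebra $H_*(R;\bF_p)$. Therefore $H_*(X;\bF_p)$ is finite-dimensional, and $X$ is a finite $p$-local spectrum.

Finally, $\MU \otimes (X \otimes_R H\Bbbk)$ is a nonempty sum of shifts of the iterated cofiber of the $y_j$ on $\MU \otimes H\Bbbk$. All $y_j$ lie in $\fb$, so they act as zero on $\MU_* H\Bbbk$. They thus act nilpotently on the homotopy groups of each successive cofiber, and none of these cofibers is zero. So $X \otimes_R H\Bbbk \neq 0$. This gives $X \otimes \bQ \neq 0$ if $\Bbbk = \bQ$, and $X \neq 0$ if $\Bbbk = \bF_p$.
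\end{proof}

\subsection{Assembling the primes}

\begin{proposition}\label{prop:global}
A twist $\tau$ on $G$ which satisfies \emph{(E)} is Azumaya.
\end{proposition}

\begin{proof}
The group $\Br'(G)$ is finite. Write $\tau = \sum_p \tau_p$ as the sum of its primary components. By taking tensor products, it suffices to show that each $\tau_p$ is Azumaya.

Since $G$ is $2$-connected, $\tau_p$ agrees with $\tau$ over $\bS_{(p)}$ and is trivial over $\bS[1/p]$. Proposition~\ref{prop:local} gives a $\tau_p$-twisted spectrum $X$ whose fibers are finite $p$-local and rationally nonzero. Using the trivialization over $\bS[1/p]$, regard $X \otimes \bQ$ as an untwisted local system. As $G$ is simply connected, its Postnikov filtration builds it from finitely many shifts of the constant system $H\bQ$.

We claim that $X \otimes \bQ \simeq X' \otimes \bQ$ for a local system $X'$ of compact $\bS[1/p]$-modules. Indeed, rationalization commutes with taking sections over the finite complex $G$. Each attaching map of a constant cell therefore lifts after multiplication by a nonzero integer, and this does not change its rational cofiber.

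Now form the pullback $X \times_{X \otimes \bQ} X'$ in $\TwSp(G,\tau_p)$. Its fiber becomes the fiber of $X$ after localizing at $p$, and that of $X'$ after inverting $p$. So the fiber is bounded below with finitely generated total homology. It is thus finite, and it is rationally nonzero.
\end{proof}

\subsection{Homogeneous spaces}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Necessity was proved in Section 2. For sufficiency, let $\Bbbk = \bQ$ in case (1) and $\Bbbk = \bF_p$ in case (2). In the latter case, ``finite'' will mean finite $p$-local.

The group $K$ has a finite cover $B' = G \times \mathbb{T}$, with $G$ simply connected and $\mathbb{T}$ a torus. The map $\pi : B' \to B$ is a fiber bundle whose fiber $\Phi$ is a closed manifold. We are free to replace $\pi$ by its composite with $1 \times n$, where $n \geq 1$ denotes the $n$th power map of $\mathbb{T}$.

\emph{Step 1: reduction to $G$.} Let $\tau_G$ be the restriction of $\pi^*\tau$ to $G$, and let $q : B' \to G$ be the projection. The twist $\pi^*\tau - q^*\tau_G$ is trivial on $G$ and has zero Maslov class. It therefore lies in a group with a finite filtration by subquotients of the finite groups
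\[
H^i(B',G;\pi_i B\Pic(\bS)) \,, \qquad i \geq 2 \,.
\]
These are sums of terms involving $H^j(\mathbb{T})$ with $j \geq 1$, on which $(1 \times n)^*$ acts by $n^j$. After passing to a sufficiently divisible cover, we may assume that $\pi^*\tau \simeq q^*\tau_G$.

The twist $\tau_G$ inherits (E) or (W$_p$). By Proposition~\ref{prop:global} or Proposition~\ref{prop:local}, there is a $\tau_G$-twisted spectrum $X$ with finite fibers and nonzero fiberwise $\Bbbk$-homology. Put
\[
Y = \pi_!\, q^* X \in \TwSp(B,\tau) \,.
\]
By base change, the fiber of $Y$ is a colimit of finite spectra over the finite complex $\Phi$. Hence it is finite. It remains to arrange that its $\Bbbk$-homology is nonzero.

\emph{Step 2: nonvanishing.} Over $H\bZ$, the twist has two trivializations on $\Phi$. One comes from the base point of $B$, and the other from a trivialization of $\tau_G$. On the component $\Phi_0$ of the base point, they differ by a rank one local system $L$, with monodromy $\chi : \pi_1\Phi_0 \to \{\pm 1\}$.

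Let $H_j$ be the lowest nonzero $\Bbbk$-homology group of the fiber of $X$. It forms a constant system on $G$. The lowest edge of the homology spectral sequence for $\Phi_0$ shows that the fiber of $Y$ has nonzero $\Bbbk$-homology whenever
\[
H_0(\Phi_0; L \otimes H_j) \neq 0 \,.
\]
This is automatic for $\Bbbk = \bF_2$. Otherwise, it suffices to make $\chi$ trivial.

Consider the exact sequence $\pi_2 B \to \pi_1\Phi_0 \to \pi_1\mathbb{T}$. A sphere in $B$ lifts to a disc in $B'$ with boundary in $\Phi_0$, and the twist on that sphere is obtained by clutching our two trivializations. So the restriction of $\chi$ to $\pi_2 B$ is $\tau_* : \pi_2 B \to \{\pm 1\}$. This map is trivial, because $U_\Bbbk$ exists and $\Bbbk \neq \bF_2$.

Thus $\chi$ factors through the image $\Pi$ of $\pi_1\Phi_0$ in the lattice $\pi_1\mathbb{T}$. Choose $n$ with $\Pi \cap n\,\pi_1\mathbb{T} \subset 2\Pi$. After composing $\pi$ with $1 \times n$, the character $\chi$ becomes trivial. The resulting $Y$ has the required properties.
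\end{proof}

The proof uses only that $B$ is a closed manifold which is the base of a smooth fiber bundle with total space a compact connected Lie group. It therefore applies to biquotients as well.

\subsection{Examples}

\begin{example}[Spheres]
We prove the corollary from the introduction. Let $m \geq 3$, and let $\tau$ correspond to $\alpha \in \pi_{m-2}\bS$. The ring $R_\tau$ is the free $\bE_1$-ring under $\bS \to C\alpha$ \cite{AB19}. Both its $\MU$-homology and its mod $p$ homology are tensor algebras on a class $x$ of degree $m-1$, coming from the top cell of $C\alpha$.

Since $\varepsilon_\bQ$ is multiplicative, (E) holds exactly when $\varepsilon_\bQ(x)$ is integral. Its class in $\MU_{m-1} \otimes \bQ/\bZ$ is the complex bordism $e$-invariant of $\alpha$. By the Hattori--Stong theorem \cite{Hat66,Sto65}, it vanishes exactly when the complex $K$-theory $e$-invariant does. Similarly, (W$_p$) holds exactly when no Steenrod operation connects the two cells of $C\alpha$. The numerical values in the introduction are those of \cite{Ada66}.

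For instance, $\eta^3$ defines a nontrivial Azumaya twist on $S^5$. The twist $2\nu$ is not Azumaya, but admits nonzero twisted spectra with finite $2$-local fibers. The twist $\nu$ admits none.
\end{example}

\begin{example}[Tori]
On a torus we have $R_\tau = \bS$, so a twist is Azumaya exactly when its Maslov class vanishes. This applies to the twists on Picard tori arising in Seiberg--Witten Floer theory.
\end{example}

\begin{example}[Complex polarizations]
Let $\tau$ be the twist on $SU(n)$ given by Bott periodicity and the $J$-homomorphism. Then $R_\tau = X(n)$. Its mod $p$ Thom class supports a Steenrod operation exactly when $p \leq n$. So there is a nonzero $\tau$-twisted spectrum with finite $p$-local fibers if and only if $p > n$. In particular, $\tau$ is not Azumaya for $n \geq 2$.
\end{example}

\begin{example}[A Moore space]\label{ex:moore}
Let $p$ be odd and $B = S^{2p-2} \cup_p e^{2p-1}$. Let $\tau$ be pulled back from the twist $\alpha_1$ on the top cell. It is trivial over $\MU$, since $\pi_{2p-3}\MU = 0$. As $\Omega B$ is rationally contractible, $\MU_* R_\tau$ is the sum of $\MU_*$ and a torsion group. Hence (E) holds.

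However, $R_\tau$ has a cell of dimension $2p-2$ attached to the bottom cell by $\alpha_1$, so the operation $P^1$ is nonzero on the Thom class. By Proposition~\ref{prop:necW}, the twist is not Azumaya. Theorem~\ref{thm:A}(1) therefore does not extend verbatim to all finite complexes.
\end{example}

\begin{thebibliography}{CCRY23}

\bibitem[Ada66]{Ada66} J. F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem[AG14]{AG14} B. Antieau and D. Gepner, \emph{Brauer groups and \'etale cohomology in derived algebraic geometry}, Geom. Topol. \textbf{18} (2014), 1149--1244.

\bibitem[AB19]{AB19} O. Antol\'in-Camarena and T. Barthel, \emph{A simple universal property of Thom ring spectra}, J. Topol. \textbf{12} (2019), 56--78.

\bibitem[Bot58]{Bot58} R. Bott, \emph{The space of loops on a Lie group}, Michigan Math. J. \textbf{5} (1958), 35--61.

\bibitem[CCRY23]{CCRY23} S. Carmeli, B. Cnossen, M. Ramzi and L. Yanovski, \emph{Characters and transfer maps via categorified traces}, arXiv:2210.17364.

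\bibitem[DP76]{DP76} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976), 330--354.

\bibitem[DHS88]{DHS88} E. S. Devinatz, M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy theory I}, Ann. of Math. \textbf{128} (1988), 207--241.

\bibitem[Dou05]{Dou05} C. L. Douglas, \emph{Twisted parametrized stable homotopy theory}, arXiv:math/0508070.

\bibitem[Erd94]{Erd94} K. Erdmann, \emph{Symmetric groups and quasi-hereditary algebras}, in: Finite-dimensional algebras and related topics, Kluwer, 1994, 123--161.

\bibitem[Gro68]{Gro68} A. Grothendieck, \emph{Le groupe de Brauer I}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 46--66.

\bibitem[Hat66]{Hat66} A. Hattori, \emph{Integral characteristic numbers for weakly almost complex manifolds}, Topology \textbf{5} (1966), 259--280.

\bibitem[HM]{HM} A. Hedenlund and T. Moulinos, \emph{Twisted spectra revisited}, arXiv:2312.07403.

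\bibitem[HO26]{HO26} A. Hedenlund and T. P. Oldervoll, \emph{Structured flow categories and twisted presheaves}, arXiv:2603.29576.

\bibitem[HS98]{HS98} M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998), 1--49.

\bibitem[Jan03]{Jan03} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[MT26]{MT26} Y. Mao and C. Tropp, \emph{Derived Azumaya algebras on compact derived smooth manifolds}, arXiv:2607.22668.

\bibitem[Mat18]{Mat18} A. Mathew, \emph{Examples of descent up to nilpotence}, arXiv:1701.01528.

\bibitem[Mit85]{Mit85} S. A. Mitchell, \emph{Finite complexes with $A(n)$-free cohomology}, Topology \textbf{24} (1985), 227--246.

\bibitem[Rav86]{Rav86} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem[Rav92]{Rav92} D. C. Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Stud. \textbf{128}, Princeton Univ. Press, 1992.

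\bibitem[Sto65]{Sto65} R. E. Stong, \emph{Relations among characteristic numbers I}, Topology \textbf{4} (1965), 267--281.

\bibitem[To\"e12]{Toe12} B. To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories}, Invent. Math. \textbf{189} (2012), 581--652.

\end{thebibliography}

\end{document}
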